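# Choice Bracketing Is Nearly Optimal among Tractable Procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** People who face many interdependent choices tend to make them one at a time. We ask how much better any computationally feasible procedure could do. For every monotone preference, if some polynomial-time procedure always comes within $\tau$ of the broadly bracketed optimum, then narrow bracketing comes within $3\tau+\varepsilon$, using only polylogarithmically many bits of information about the decision as a whole. This assumes a non-uniform exponential time hypothesis, but not expected utility, convexity or symmetry. For convex preferences and parts of equal size, it is enough to split the choices at random into brackets of a fixed size. The factor is then 2, and it cannot be improved.

---

A person who makes many choices should, in principle, select the best combination of them. Most people do not. Ellis and Freeman (2024) classify 74% of their subjects as *narrow bracketers*, who optimize each part of a decision on its own, and 13% as *broad bracketers*. Prompting subjects to inspect all the parts changes little. The authors close by asking why people bracket as they do.

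The usual answer is that broad bracketing is too hard. That answer is incomplete, because the difficulty of one procedure does not recommend any particular alternative. Between trying every combination and treating each part separately lie local search, linear programming, and heuristics that nobody has yet invented. If one of them did far better than narrow bracketing, complexity would be a poor explanation for it. Camara (2022) links tractability to bracketing for people who maximize expected utility exactly. Much of the evidence concerns people who satisfy neither half of that description.

We compare bracketing with every tractable procedure, for every monotone preference. Our narrow bracketer carries a short description of the decision, called a *frame*. The frame settles a few large parts and supplies one utility function. Every other part is then decided separately, by a logit choice according to that function. Theorem 1 shows that a suitable frame loses at most three times as much as the best tractable procedure, in the worst case. In particular, if a preference can be optimized approximately by any efficient means, it can be optimized approximately by narrow bracketing.

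For convex preferences no frame is needed. When parts have equal size, the person can group them at random into brackets of bounded size and apply their own preference within each bracket. Theorem 2 shows that no tractable procedure recovers more than half of what this loses. Theorem 3 shows that one half can be recovered.

Both comparisons rest on one quantity: how much a person's valuation of a bundle changes when its ingredients are replaced by a small random sample of them. If the change is always small, bracketing works. If it is large for even one sequence of bundles, we turn those bundles into decisions that defeat every tractable procedure.

## 1. Tractable choice bracketing

A decision-maker (DM) has a complete and transitive preference $\succsim$ on a normed space $X$ of bundles. One bundle $e$ serves as money. We assume throughout that $\succsim$ is *monotone*:

$$x+ce\succ x'\quad\text{whenever } c>\|x-x'\|. \tag{1}$$

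If bundles are bounded vectors of goods, $e$ contains one unit of each, and the norm is the supremum norm, then (1) only requires that more of every good is better. If bundles are monetary gambles, the norm may instead be a multiple of $\mathbb E|x|$. Then (1) covers expected utility, rank-dependent utility and cumulative prospect theory, when the slopes of the utility and weighting functions are bounded above and away from zero.

We measure welfare with the benefit function of Luenberger (1992),

$$u_y(x)=\sup\{c: x-ce\succsim y\}.$$

A *decision* has three components:

- a *catalogue*, which is a list of bundles $z_1,z_2,\dots$ in a ball of radius $1/2$, with repetitions allowed;
- $K$ *parts*, with positive rational weights $\lambda_k$ that sum to one;
- for each part, a nonempty *menu* $B^k$ of catalogue entries.

The decision has *size* $N\ge2$ if the number of entries and a common denominator of the weights are both at most $N$. A *plan* $x$ selects $x^k\in B^k$ for every $k$ and yields the final bundle $\bar x=\sum_k\lambda_kx^k$. If $y^*$ is a best final bundle, the plan's *loss* is $-u_{y^*}(\bar x)\in[0,1]$. This is the payment that would make up for not bracketing broadly.

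Ellis and Freeman add the parts instead of averaging them. Any such decision with finite parts whose radii sum to less than $1/2$ takes our form after each part is recentered and rescaled. Other bounds on the radii amount to changing the unit of money, so losses should be read as fractions of the total stake.

### 1.1. Procedures

A *procedure* selects a plan, possibly at random, in every decision. It *guarantees* $\tau$ if its expected loss never exceeds $\tau$. It is *tractable* if there is a polynomial $P$ with the following property. For every catalogue and weights of size $N$, a randomized Boolean circuit with at most $P(N)$ gates reads the menus and outputs the plan.

This definition is generous. The circuit may depend in any way on the preference and the catalogue, so the DM may study both for as long as they like. Only the response to the menus must be quick.

Our first theorem uses a non-uniform version of the exponential time hypothesis of Impagliazzo and Paturi (2001).

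**Hypothesis H.** There is $c>0$ such that, for all large $n$, no circuit with $2^{cn}$ gates decides the satisfiability of 3-CNF formulas with $n$ clauses.

### 1.2. Narrow bracketing

A *frame* consists of:

- an integer $b\ge2$ and a rational noise level $\theta>0$;
- *backgrounds* $w_1,\dots,w_r$, each a sum of $b-1$ entries;
- an *aspiration* $y$, equal to an average of $b$ entries plus a rational multiple of $e$;
- choices for some named parts.

Its *length* is the number of bits needed to write it down, with entries and parts identified by their indices. The frame defines the narrow utility

$$v(z)=\frac br\sum_{s=1}^r u_y\Big(\frac{z+w_s}{b}\Big). \tag{2}$$

The DM *narrowly brackets with this frame* if, independently in each part $k$ that is not named, they choose $z\in B^k$ with probability proportional to $\exp(v(z)/\theta)$.

Every such part is therefore evaluated with the same utility, and no other menu is consulted. The noise lets the DM choose differently from identical menus. In our frames it costs less than $\varepsilon$ of expected narrow utility in each part. Some dependence of $v$ on the decision is to be expected, since Ellis and Freeman (2024, Theorem 4) show that only linear preferences satisfy narrow and broad bracketing at once.

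Say that *comparisons are tractable* if, for each catalogue, circuits can rank any two rational linear combinations of its entries and $e$, with size bounded by a fixed polynomial in $N$ and the number of digits.

**Theorem 1.** *Assume Hypothesis H. Suppose that some tractable procedure guarantees $\tau$, and let $\varepsilon>0$. Then there is a constant $C$ for which the following are true.*

*(i) Every decision of size $N$ has a frame of length at most $C\log^9N$ with which narrow bracketing has expected loss at most $3\tau+\varepsilon$. If $\succsim$ is convex, the bound is $2\tau+\varepsilon$.*

*(ii) If comparisons are tractable, some tractable procedure guarantees $4\tau+\varepsilon$ by computing a frame of length at most $C\log^9N$ and then narrowly bracketing with it.*

The menus can take $N^2$ bits to describe. Up to a constant factor in the loss, all that a tractable DM can usefully learn about their interdependence fits into polylogarithmically many bits.

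### 1.3. Brackets of bounded size

Read, Loewenstein and Rabin (1999) describe bracketing as the grouping of choices into sets. For convex preferences this description can be taken literally.

Consider decisions whose parts have equal weights. The DM *$b$-brackets with allowance $c$* by splitting the parts uniformly at random into groups of prescribed sizes between $b$ and $2b-1$. In each group $S$, they choose the combination for which $|S|^{-1}\sum_{k\in S}x^k+ce$ is best. With fewer than $b$ parts they bracket broadly. No information passes between groups. The allowance only fixes the wealth at which a group is judged, and it is irrelevant for quasilinear preferences.

For fixed $b$ this procedure is tractable for every preference, up to negligible error in drawing the groups. It needs only a ranking of at most $N^{2b}$ combinations.

**Theorem 2.** *Assume $\mathrm{NP}\not\subseteq\mathrm{P/poly}$, and let $\succsim$ be convex. If a tractable procedure guarantees $\tau$ on decisions with equal weights, then for every $\varepsilon>0$ there are $b$ and $c$ such that $b$-bracketing with allowance $c$ guarantees $2\tau+\varepsilon$ on those decisions.*

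Neither $b$ nor $c$ depends on the decision. A convex preference thus admits tractable procedures with arbitrarily small loss if and only if brackets of bounded size achieve arbitrarily small loss.

**Theorem 3.** *There is a convex preference for which tractable procedures guarantee $1/2+\varepsilon$ for every $\varepsilon>0$, while $b$-bracketing, and narrow bracketing with the best frames of any given polylogarithmic length, have worst-case loss $1$.*

The factor 2 is therefore sharp in both theorems. The example also shows that short frames are a real restriction.

## 2. Existing Results on Bracketing

One strand of work asks when narrow bracketing is harmless. Rabin and Weizsäcker (2009) show that an expected utility maximizer who brackets narrowly can be led to dominated choices unless absolute risk aversion is constant. Mu, Pomatto, Strack and Tamuz (2024) find the corresponding class of preferences without expected utility. Their benchmark is unconstrained choice, whereas ours is the best tractable choice.

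A second strand derives bracketing from limited attention or imperfect coordination (Kőszegi and Matějka, 2020; Lian, 2021). Our backgrounds resemble the reference points that stand in for other parts in Vorjohann (2020).

The closest paper is Camara (2022), which introduced the use of circuit lower bounds to derive bracketing. He shows that tractable choices satisfying the expected utility axioms are observationally equivalent to forms of bracketing. He also shows that heuristics violating those axioms can do better. Our results bound the performance of all such heuristics, and they allow any monotone objective. The results are not nested: his stronger premise yields a single utility for all decisions, while ours yields one that adjusts to the decision.

Our positive results build on the convexifying effect of sums (Starr, 1969; Artstein and Kadets, 2025) and on approximation by small samples (Lipton, Markakis and Mehta, 2003). Cheng et al. (2015) give conditions under which sampling optimizes a function of a mixture, and exhibit particular hard objectives that violate them. Narayanan et al. (2021) use random splitting for large allocation problems.

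Tight hardness results are known for coverage objectives (Feige, 1998; Barman, Fawzi and Fermé, 2021). Raghavendra (2008) turns any failure of one algorithm for a constraint satisfaction problem into hardness for all algorithms. We follow that general plan. To our knowledge it has not been carried out for an arbitrary preference, where the failure comes with no symmetry or functional form.

## 3. Design of the Hard Decisions

For a distribution $f$ on a catalogue, let $m(f)$ be its mean and $M_b(f)$ the average of $b$ independent draws. Write $W_y(f)=\mathbb E\,u_y(M_b(f))$. The DM's *sampling biases* are

$$\Delta^+(N,b)=\sup\,[W_y(f)-u_y(m(f))],\qquad \Delta^-(N,b)=\sup\,[u_y(m(f))-W_y(f)].$$

The suprema run over all $y$, all catalogues with at most $N$ entries, and all $f$. The first proposition needs no complexity hypothesis.

**Proposition 1.** *Fix a rational $\delta\in(0,1)$, and let $2\le b\le N$. Let $x$ be a plan in a decision of size $N$, and let $y=\bar x+ce$ with $c\in[0,2]$. There is a frame of length $O(b\log^4N)$ with which narrow bracketing yields a plan $x'$ satisfying*

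$$\mathbb E\,u_y(\bar x')\ge -c-\Delta^+(N,b)-\Delta^-(N,b)-4\delta .$$

Although $u_y$ may be irregular, $W_y$ is a polynomial in $f$. Its gradient assigns a number to each entry, and so is a narrow utility. Equation (2) estimates that gradient from a few samples.

The second proposition is the converse. With $\ell=\lceil\log_2N\rceil$, set

$$q=\lceil\ell^{2.1}\rceil,\quad t=\lceil\ell^{2.2}\rceil,\quad h=\lceil\ell^{2.4}\rceil,\quad n=\lceil\ell^{4.5}\rceil,\quad b_N=2th. \tag{3}$$

**Proposition 2.** *Assume Hypothesis H. If a tractable procedure guarantees $\tau$, then*

$$\limsup_{N\to\infty}\Delta^+(N,b_N)\le\tau\qquad\text{and}\qquad\limsup_{N\to\infty}\Delta^-(N,b_N)\le2\tau .$$

Suppose the DM values a small sample from $f$ differently from its mean. We encode a Boolean formula in a decision whose options are small samples. If the formula is satisfiable, the parts can all coordinate on the same few samples. If it is not, every plan is scattered over so many samples that their average is close to $m(f)$.

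A DM who likes sampling noise must then detect satisfiability in order to keep the noise. For a DM who dislikes it, we add parts that force noise upon them, and they must detect satisfiability in order to hedge it. The hedge uses half the stake, which explains the factor 2.

The main difficulty is that a coordinated plan may use only polylogarithmically many samples, while an uncoordinated plan must be spread over more than $N$. Step 2 of the proof provides this separation.

## 4. Robustness and Secondary Results

Both corollaries below assume Hypothesis H.

### 4.1. What choices reveal

Theorem 1 says that a tractable DM could do nearly as well by bracketing narrowly. In decisions with many small parts, their actual choices also look narrowly bracketed, whatever method produced them.

**Corollary 1.** *Suppose a tractable procedure guarantees $\tau$, and let $\varepsilon>0$. There is $C$ with the following property. In any decision of size $N$ whose weights are at most $1/(C\log^5N)$, every plan $x$ admits a linear utility $\psi$, with $\psi(e)=1$ and $\|\psi\|\le1$, such that*

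$$\sum_k\lambda_k\Big[\max_{z\in B^k}\psi(z)-\psi(x^k)\Big]\le \operatorname{loss}(x)+3\tau+\varepsilon .$$

With the supremum norm, $\psi$ is weakly increasing. So within each large decision, a tractable DM who nearly succeeds at broad bracketing is nearly rationalized by narrow bracketing.

### 4.2. Risk preferences

**Corollary 2.** *Let $X$ be the integrable gambles on an atomless probability space, normed by a multiple of $\mathbb E|x|$, with $e=1$. Suppose $\succsim$ depends only on distributions. If tractable procedures guarantee every $\tau>0$, then $\mathbb Ex>\mathbb Ex'$ implies $x\succ x'$.*

When gambles may be correlated, no other risk attitude in this class can be implemented, even approximately.

### 4.3. Counting goods

The size of a decision counts options and not goods. Theorem 1 does not depend on this convention. Let $X_1\subseteq X_2\subseteq\cdots$ be subspaces containing $e$, such as the bundles that involve the first $N$ goods. Require a decision of size $N$ to have its catalogue, and the center of its ball, in $X_N$. A tractable procedure may then also take time polynomial in the number of goods. The proof applies unchanged, because each hard decision lies in the span of the original catalogue, its center and $e$. Theorem 2 and Corollary 2 do use the original convention.

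With at most $N$ goods and the supremum norm, Hoeffding's inequality gives $\Delta^\pm(N,b)=O(\sqrt{\log N/b})$. In that case Proposition 1 alone shows that short frames lose at most $\varepsilon$. Proposition 2 matters for other norms, and when there are many more states than options.

## 5. Conclusion

Limited computation gives a reason to bracket narrowly that does not depend on the DM's tastes. For any monotone preference, narrow bracketing with a short frame is within a constant factor of every tractable alternative. For convex preferences, so is grouping equal-sized choices at random and solving each group alone.

The results concern worst-case losses in large decisions that may include losses as well as gains. They do not show that a two-part laboratory task is hard, although they explain why a person might bring a habit of bracketing to it. We have not optimized the exponent 9, and the best factor in Theorem 1(i) for non-convex preferences remains somewhere between 2 and 3.

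## References

Aaronson, S., R. Impagliazzo and D. Moshkovitz (2014). AM with multiple Merlins. *CCC*.

Artstein, Z. and V. Kadets (2025). B-convexity, convexification of Minkowski averages in a Banach space, and SLLN for random sets. *Journal of Convex Analysis* 32.

Babichenko, Y., C. Papadimitriou and A. Rubinstein (2016). Can almost everybody be almost happy? *ITCS*.

Barak, B., M. Hardt, T. Holenstein and D. Steurer (2011). Subsampling mathematical relaxations and average-case complexity. *SODA*.

Barman, S., O. Fawzi and P. Fermé (2021). Tight approximation guarantees for concave coverage problems. *STACS*.

Blais, E. and C. Seth (2024). New graph and hypergraph container lemmas with applications in property testing. *STOC*.

Camara, M. (2022). Computationally tractable choice. *EC*.

Cheng, Y., H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han and S.-H. Teng (2015). Mixture selection, mechanism design, and signaling. *FOCS*.

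Ellis, A. and D. J. Freeman (2024). Revealing choice bracketing. *American Economic Review* 114; arXiv:2006.14869.

Feige, U. (1998). A threshold of ln n for approximating set cover. *Journal of the ACM* 45.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *JASA* 58.

Hofbauer, J. and W. Sandholm (2002). On the global convergence of stochastic fictitious play. *Econometrica* 70.

Impagliazzo, R. and R. Paturi (2001). On the complexity of k-SAT. *Journal of Computer and System Sciences* 62.

Kleitman, D. and K. Winston (1982). On the number of graphs without 4-cycles. *Discrete Mathematics* 41.

Kőszegi, B. and F. Matějka (2020). Choice simplification: a theory of mental budgeting and naive diversification. *Quarterly Journal of Economics* 135.

Lian, C. (2021). A theory of narrow thinking. *Review of Economic Studies* 88.

Luenberger, D. (1992). Benefit functions and duality. *Journal of Mathematical Economics* 21.

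McDiarmid, C. (1989). On the method of bounded differences. *Surveys in Combinatorics*.

Moshkovitz, D. and R. Raz (2010). Two-query PCP with subconstant error. *Journal of the ACM* 57.

Mu, X., L. Pomatto, P. Strack and O. Tamuz (2024). Monotone additive statistics. *Econometrica* 92.

Narayanan, D., et al. (2021). Solving large-scale granular resource allocation problems efficiently with POP. *SOSP*.

Rabin, M. and G. Weizsäcker (2009). Narrow bracketing and dominated choices. *American Economic Review* 99.

Raghavendra, P. (2008). Optimal algorithms and inapproximability results for every CSP? *STOC*.

Read, D., G. Loewenstein and M. Rabin (1999). Choice bracketing. *Journal of Risk and Uncertainty* 19.

Starr, R. (1969). Quasi-equilibria in markets with non-convex preferences. *Econometrica* 37.

Lipton, R., E. Markakis and A. Mehta (2003). Playing large games using simple strategies. *EC*.

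Vorjohann, P. (2020). Reference-dependent choice bracketing. Working paper.

Zuckerman, D. (1997). Randomness-optimal oblivious sampling. *Random Structures & Algorithms* 11.

## Appendix A. Theoretical Appendix: Proofs

### Preliminaries

If $x-ce\succsim y$ and $d>\|x-x'\|$, then (1) gives $x'-(c-d)e\succ y$. Also $u_y(y)=0$. Hence $u_y$ is finite and 1-Lipschitz. The definition and (1) further give:

- $u_y(x+ce)=u_y(x)+c$;
- $u_y(x)>0$ implies $x\succ y$, and $x\succsim y$ implies $u_y(x)\ge0$;
- $y\succsim y'$ implies $u_y\le u_{y'}$;
- $u_y$ is concave if $\succsim$ is convex.

Catalogues have diameter at most one. So $\|m(f)-m(f')\|$ and $|W_y(f)-W_y(f')|$ are at most the total variation distance $\mathrm{TV}(f,f')$. For any 1-Lipschitz $F$, the variable $F(M_b(f))$ has variance at most $1/b$, and McDiarmid's (1989) inequality gives

$$\Pr\big(|F(M_b(f))-\mathbb EF(M_b(f))|>\delta\big)\le2\exp(-2\delta^2b). \tag{4}$$

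We may assume $\tau\le1$.

We use one result from complexity theory. A *projection game* is a bipartite graph with edge set $E$, a label set $\Sigma$, and a map $\pi_\omega:\Sigma\to\Sigma$ for each edge $\omega$. A labeling of the vertices *satisfies* $\omega$ if $\pi_\omega$ maps the label of its left end to the label of its right end.

**Theorem (Moshkovitz and Raz, 2010).** *For each $\eta>0$ there is a polynomial-time map from 3-CNF formulas with $n$ clauses to projection games of size at most $n^{1+o(1)}$. The graph is biregular, and its degrees and $|\Sigma|$ are bounded in terms of $\eta$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise no labeling satisfies more than $\eta|E|$ edges.*

A *mixed plan* $\sigma$ chooses independently in each part $k$ from a distribution $\sigma_k$ on $B^k$. Write $f(\sigma)=\sum_k\lambda_k\sigma_k$. For a pure plan, $m(f(x))=\bar x$.

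**Lemma 1.** *If $\sigma$ randomizes only in parts of weight at most $\delta/b$, its realization $x$ satisfies $\mathbb E\,u_y(\bar x)\ge W_y(f(\sigma))-\Delta^+(N,b)-\delta$.*

*Proof.* By definition, $u_y(\bar x)\ge W_y(f(x))-\Delta^+$. Draw $b$ parts independently according to their weights. Reading off their realized choices gives a sample from $f(x)$. Redrawing the choice whenever a randomizing part recurs gives a sample from $f(\sigma)$. Each draw is such a recurrence with probability at most $\delta$, and redrawing it moves the average by at most $1/b$. So $\mathbb EW_y(f(x))\ge W_y(f(\sigma))-\delta$. ∎

**Lemma 2.** *Write $m=m(f)$, and suppose $u_y(m)-\mathbb E\,u_y(M_{2b}(f))>2\gamma$. For every $\delta$ there is a bundle $p$, in the span of the catalogue and $e$, with*

$$u_y(p)=\delta\qquad\text{and}\qquad\mathbb E\,u_y\big(p+\tfrac12(M_b(f)-m)\big)<\delta-\gamma .$$

*Proof.* The average $M_{2b}(f)$ is $m$ plus two independent increments distributed as $\frac12(M_b(f)-m)$. When they are added in turn, one of them lowers the expectation of $u_y$ by more than $\gamma$. It therefore does so from some fixed starting point. Add the appropriate multiple of $e$ to that point. ∎

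**Lemma 3.** *Suppose some plan has $u_y(\bar x)>0$, and every plan outside a set $\mathcal G$ has $u_y(\bar x)\le-\tau-\delta$. A procedure that guarantees $\tau$ selects a plan in $\mathcal G$ with probability at least $\delta/(\tau+\delta)$.*

*Proof.* Here $y^*\succ y$, so each plan outside $\mathcal G$ loses at least $\tau+\delta$. Apply Markov's inequality. ∎

### Proof of Proposition 1

Name the parts of weight above $\delta/b$, of which there are at most $b/\delta$, and fix their choices as in $x$. Set $\theta=\delta/\ell$, $\eta=\theta\delta^2$ and $\gamma=\eta/(2b)$. We run a smoothed best-response process (compare Hofbauer and Sandholm, 2002) with potential

$$G(\sigma)=W_y(f(\sigma))+\theta\sum_k\lambda_k\operatorname{Ent}(\sigma_k),$$

where $\operatorname{Ent}$ is Shannon entropy. The second term lies in $[0,\delta]$, so $G$ ranges over an interval of length at most 2.

Start from $\sigma=x$. In each round, write $f=f(\sigma)$ and draw $r$ backgrounds, each a sum of $b-1$ independent draws from $f$. Define $v$ by (2), using $y$ for now. Let $\sigma'$ be the resulting logit plan and $f'=f(\sigma')$. Stop if $\sum_k\lambda_k\mathrm{TV}(\sigma_k,\sigma_k')\le\delta$. Otherwise replace $\sigma$ by $(1-\gamma)\sigma+\gamma\sigma'$.

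*The process stops.* The gradient of $W_y$ at $f$ has coordinates $g_i=\mathbb E\,v(z_i)$. Each $v(z_i)-v(z_1)$ is an average of $r$ independent terms in $[-1,1]$. Call a round *accurate* if all these differences are within $\eta/2$ of $g_i-g_1$. By Hoeffding's inequality, a round is inaccurate with probability at most $2N\exp(-r\eta^2/8)$.

Changing one draw changes $u_y(M_b)$ by at most $1/b$. So the second derivative of $W_y$ along the segment from $f$ to $f'$ is at most $b(b-1)\cdot2/b\le2b$ in absolute value. In each unnamed part, the logit formula and Pinsker's inequality give

$$\langle v,\sigma'_k-\sigma_k\rangle+\theta\big(\operatorname{Ent}(\sigma'_k)-\operatorname{Ent}(\sigma_k)\big)=\theta\,\mathrm{KL}(\sigma_k\|\sigma_k')\ge2\theta\,\mathrm{TV}(\sigma_k,\sigma_k')^2 .$$

If the process does not stop, the weighted sum of these terms is at least $2\eta$. In an accurate round, replacing $v$ by $g$ costs at most $\eta$. Since entropy is concave, $G$ rises by at least $\gamma\eta-b\gamma^2=\eta^2/(4b)$.

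Accurate rounds therefore lead to a stop within $9b/\eta^2$ rounds. Some $r=O(\log^3N)$ makes all of them accurate with probability at least $1-\delta$. On that event, the last round has

$$W_y(f')\ge W_y(f)-\delta\ge G(\sigma)-2\delta\ge W_y(f(x))-2\delta .$$

*A short aspiration.* Let $\zeta=\theta\delta/b$. For each bundle $p=(z_i+w_s)/b$ from the last round, let $c_p$ be the least multiple of $\zeta$ with $y\succsim p-c_pe$. Then $u_y(p)\le c_p\le u_y(p)+\zeta$, and $|c_p|\le4$.

Let $\hat y$ be the best of the bundles $p-c_pe$. Since $y\succsim\hat y\succsim p-c_pe$, we have $u_y(p)\le u_{\hat y}(p)\le c_p$ for every $p$. Using $\hat y$ in (2) thus raises each $v(z_i)$ by between $0$ and $\theta\delta$. Every logit probability is multiplied by at least $\exp(-\delta)$, so $W_y(f')$ falls by at most $\delta$.

The frame consists of $b$, $\theta$, the last backgrounds, $\hat y$ and the named choices. It has length $O(b\log^4N)$. Lemma 1 and the inequality $W_y(f(x))\ge-c-\Delta^-$ give the result. ∎

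### Proof of Proposition 2

Fix a small $\delta>0$. Suppose that for infinitely many $N$, either $\Delta^+(N,b_N)>\tau+8\delta$ or $\Delta^-(N,b_N)>2\tau+12\delta$. For each large such $N$, fix a witnessing $y$, catalogue and $f$. Let $m=m(f)$, and let $o$ be the center of the catalogue's ball. With the parameters in (3), we build a circuit of size $2^{o(n)}$ for formulas with $n$ clauses. This contradicts Hypothesis H.

**Step 1: a dense game.** This step is birthday repetition (Aaronson, Impagliazzo and Moshkovitz, 2014), in the block form of Babichenko, Papadimitriou and Rubinstein (2016).

Apply the Moshkovitz–Raz theorem with $\eta=\delta^2/3$. By taking disjoint copies, assume $|E|\ge n$. Let $d$ bound the degrees, and let $V=n^{1+o(1)}\ge n$ bound the number of vertices. Assign each vertex independently to one of $t$ blocks. Call an ordered pair $(i,j)$ *thin* if fewer than $|E|/(2t^2)$ edges have their left end in block $i$ and their right end in block $j$.

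That number of edges has mean $|E|/t^2$ and variance at most $2d|E|/t^2$. Since $t^2=o(n)$, Chebyshev's and Markov's inequalities show that, with probability $1-o(1)$, at most $\eta t^2$ pairs are thin and every block has at most $2V/t$ vertices. Call such a partition *good*.

Let $\Lambda=\Sigma^{\lceil2V/t\rceil}$, so that $\log|\Lambda|=\ell^{2.3+o(1)}=o(h)$. An element of $\Lambda$ labels all the vertices of a block. Write $(i,a)\to(j,a')$ if $a$ and $a'$ satisfy every edge with left end in block $i$ and right end in block $j$.

If the formula is satisfiable, some $\alpha^*:[t]\to\Lambda$ has $(i,\alpha^*(i))\to(j,\alpha^*(j))$ for all $i,j$. If it is not, then for all $\alpha,\beta:[t]\to\Lambda$,

$$\#\{(i,j):(i,\alpha(i))\to(j,\beta(j))\}\le3\eta t^2=\delta^2t^2. \tag{5}$$

To see this, label left vertices by $\alpha$ and right vertices by $\beta$. Each pair in (5) that is not thin accounts for at least $|E|/(2t^2)$ satisfied edges, so there are at most $2\eta t^2$ such pairs.

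**Step 2: unsatisfiable formulas force scattering.** A *view* is a tuple $Q=(j_1,\dots,j_q)\in[t]^q$, whose coordinates we call *slots*. An *answer* $(a_1,\dots,a_q)\in\Lambda^q$ is *admissible* if $(j_s,a_s)\to(j_{s'},a_{s'})$ for all $s,s'$. A *profile* gives an admissible answer to every view.

Call a profile *scattered* if the following holds for all lists $S_1,\dots,S_t\subseteq\Lambda$ of at most $N$ labels each: a uniformly random slot $s$ of a uniformly random view has $a_s\in S_{j_s}$ with probability at most $4\delta$. This is easy to check, by taking the $N$ most frequent labels of each block.

*Claim. For large $N$, (5) implies that every profile is scattered.*

The claim is a variant of subsampling theorems for dense games (Barak et al., 2011). We prove it by the container method (Kleitman and Winston, 1982; Blais and Seth, 2024).

Fix the lists. For a set $F$ of block–label pairs, let

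$$S_j(F)=\{a\in S_j:\ (i,a')\to(j,a)\text{ for all }(i,a')\in F\}.$$

Call a pair *useful* for $F$ if adding it to $F$ removes at least half the labels from at least $\delta t$ of the nonempty lists $S_j(F)$. Let $J(F)$ be the set of blocks $i$ for which some $(i,a)$ with $a\in S_i(F)$ is not useful.

First, $|J(F)|\le2\delta t$. For $i\in J(F)$, let $\alpha(i)$ be such a label, and draw $\beta(i)$ uniformly from $S_i(F)$. For each $i\in J(F)$, more than $|J(F)|-\delta t$ blocks $j\in J(F)$ satisfy $(i,\alpha(i))\to(j,\beta(j))$ with probability above $1/2$. If $|J(F)|>2\delta t$, the expected count in (5) would exceed $\delta^2t^2$.

Now take a view and an admissible answer, and let $I=\{s:a_s\in S_{j_s}\}$. Starting from $F=\varnothing$, add useful pairs $(j_s,a_s)$ with $s\in I$ for as long as possible. The sum of $1+\log_2|S_j(F)|$ over nonempty lists starts at no more than $t(1+\ell)$, and each addition lowers it by at least $\delta t$. So at most $D=(1+\ell)/\delta$ pairs are added. At the end, every $s\in I$ has $a_s\in S_{j_s}(F)$ by admissibility, and its pair is not useful. Hence $j_s\in J(F)$ for all $s\in I$.

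Given the view, $F$ is described by at most $D$ slots and the ranks of their labels within the lists. There are at most $(1+qN)^D=\exp(O(\ell^2))$ descriptions. Fix one, draw the view at random, and condition on the blocks in the described slots. If the description is valid, this determines $J(F)$, while the other slots remain independent and uniform. The probability that more than $3\delta q$ of them fall in $J(F)$ is at most $\exp(-2\delta^2q)$.

Since $\ell^2=o(q)$, a union bound shows that for all but an $o(1)$ fraction of views, every admissible answer has $|I|\le3\delta q+D$. These bounds are uniform in the lists, which proves the claim.

**Step 3: attaching bundles to labels.** Let $h'\in\{h,2h\}$, and let $\Phi$ be a 1-Lipschitz function. Both are specified in Step 4. For every $(j,a)\in[t]\times\Lambda$, take $h'$ independent draws from $f$, and let $Z(j,a)$ be their average. For $\alpha:[t]\to\Lambda$, write $Z(\alpha)=t^{-1}\sum_jZ(j,\alpha(j))$. With probability $1-o(1)$, two properties hold.

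(a) For every $\alpha$, $\ |\Phi(Z(\alpha))-\mathbb E\,\Phi(M_{th'}(f))|\le\delta$.

(b) For every block $j$ and every set $T$ of entries, at most $N$ labels $a$ have more than a fraction $f(T)+\delta$ of their draws in $T$.

By (4), property (a) fails with probability at most $2|\Lambda|^t\exp(-2\delta^2th')$. Property (b) is the usual sampling property of a random function (Zuckerman, 1997). It fails with probability at most $t2^N\big(|\Lambda|\exp(-2\delta^2h')\big)^N$. Both bounds vanish because $\log|\Lambda|=o(h)$. Fix draws satisfying (a) and (b). They do not depend on the formula.

For a view and an answer, let $Z(Q,a)=q^{-1}\sum_sZ(j_s,a_s)$. For a profile, let $\bar Z$ be the average of these bundles over all views. The profile that follows $\alpha^*$ has $\bar Z=Z(\alpha^*)$. A scattered profile instead has

$$\|\bar Z-m\|\le5\delta. \tag{6}$$

Indeed, $\bar Z=m(f')$, where $f'$ is the distribution of a random draw attached to a random slot of a random view. Given $T$, use the exceptional labels in (b) as the lists. Scattering gives $f'(T)\le f(T)+5\delta$. As $T$ is arbitrary, $\mathrm{TV}(f,f')\le5\delta$.

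**Step 4: the decision.** There are two cases.

*Case 1: $W_y(f)-u_y(m)>\tau+8\delta$.* Take $h'=2h$ and $\Phi=u_y$. There is one part for each view, with equal weights. The catalogue has an entry

$$Z(Q,a)-(W_y(f)-2\delta)e$$

for every view and answer. The menu of part $Q$ contains the entries of its admissible answers.

If the formula is satisfiable, the plan that follows $\alpha^*$ has $u_y(\bar x)\ge\delta$ by (a). By (6), a scattered plan has

$$u_y(\bar x)\le u_y(m)+7\delta-W_y(f)<-\tau-\delta .$$

*Case 2: $u_y(m)-W_y(f)>2\tau+12\delta$.* Lemma 2 gives $p$ with $u_y(p)=\delta$ such that $\Phi(z)=u_y(p+\frac12(z-m))$ satisfies $\mathbb E\,\Phi(M_{th}(f))<-\tau-5\delta$. Take $h'=h$. There are two kinds of parts.

- Each block $j$ is a part of weight $1/(2t)$. It offers $p+(Z(j,a)-o)$ for all $a\in\Lambda$.
- Each view $Q$ is a part of weight $1/(2t^q)$. It offers $p-(Z(Q,a)-o)$ for its admissible answers.

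The catalogue contains all bundles of these two forms, admissible or not. They lie within $1/2$ of $p$. A plan consists of a map $\alpha$ and a profile, and it yields $p+\frac12(Z(\alpha)-\bar Z)$.

If the formula is satisfiable, following $\alpha^*$ in every part yields $p$. By (a) and (6), a plan with a scattered profile has

$$u_y(\bar x)\le\Phi(Z(\alpha))+\tfrac52\delta<-\tau-\delta .$$

**Step 5: the circuit.** In both cases the catalogue and weights are independent of the formula. The logarithm of the decision's size is $O(q\log(t|\Lambda|))=\ell^{4.4+o(1)}=o(n)$. So the procedure's circuit has size $2^{o(n)}$.

Given a formula, compute its game, draw the partition and list the menus. Reject if the partition is not good or some menu is empty. Otherwise run the procedure, and accept exactly when its profile is not scattered. All of this takes $2^{o(n)}$ gates.

By Step 2, an unsatisfiable formula is never accepted. By Step 4 and Lemma 3, a satisfiable formula is accepted with probability bounded away from zero. After polynomially many repetitions, one setting of the random bits is correct for all $2^{O(n\log n)}$ formulas. Fixing those bits gives the required circuit. ∎

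### Proof of Theorem 1

A decision of size $N$ also has every larger size. After enlarging $C$, we may therefore assume that $N$ is large. Proposition 2 then gives $\Delta^+(N,b_N)\le\tau+\delta$ and $\Delta^-(N,b_N)\le2\tau+\delta$.

For (i), apply Proposition 1 to an optimal plan, with $c=0$ and $b=b_N$. The frame has length $O(\log^{8.6}N)$, and the expected loss is at most $3\tau+6\delta$. If $\succsim$ is convex, Jensen's inequality gives $\Delta^+=0$, and the loss is at most $2\tau+5\delta$.

For (ii), choose a rational $c\in(\tau,\tau+\delta]$. Run the given procedure a constant number of times, and keep the plan $x$ for which $y=\bar x+ce$ is best. With probability at least $1-\delta$, some run loses less than $c$, and then $y\succsim y^*$.

Now run the process in the proof of Proposition 1, cutting it off after $9b/\eta^2$ rounds. It uses polynomially many samples, comparisons and values of benefit functions, and those values can be found by bisection. Working to polynomially many digits introduces errors that total less than $\delta$. The process fails with probability at most $\delta$, and losses never exceed one. The expected loss is thus at most $c+3\tau+9\delta\le4\tau+10\delta$. Take $\delta<\varepsilon/10$. ∎

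### Proof of Theorem 2

Let $\kappa_b=\sup_N\Delta^-(N,b)$. An average of $b+1$ draws is the mean of its leave-one-out averages. Since $u_y$ is concave, $\kappa_b$ is therefore nonincreasing. Call its limit $\kappa$.

**Bracketing loses little more than $\kappa$.** Let $f$ be the distribution of the choices in an optimal plan, so that $y=m(f)$ is optimal. For a random group $S$, let $x_S^*$ be the average of that plan's choices in $S$. The function $F=\max\{-u_y-\kappa_b,0\}$ is convex, and the variance bound gives $\mathbb EF(M_{|S|}(f))\le b^{-1/2}$.

The same bound holds for $\mathbb EF(x^*_S)$, as in Hoeffding (1963). To see this, draw $|S|$ parts with replacement, and complete the distinct ones at random to a set $S$. By symmetry, $x_S^*=\mathbb E[M_{|S|}(f)\mid S]$, and Jensen's inequality applies.

Take $b\ge\delta^{-4}$ and $c=\kappa_b+\delta$. By Markov's inequality, $x_S^*+ce\succ y$ with probability at least $1-\delta$. On that event, the average $x_S$ chosen in the group satisfies $x_S+ce\succsim y$, so $u_y(x_S)\ge-c$. It always satisfies $u_y(x_S)\ge-1$. The final bundle is a weighted average of the $x_S$, so concavity bounds the expected loss by $\kappa_b+2\delta$.

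**Tractability forces $\kappa\le2\tau$.** Suppose $\kappa>2\tau+10\delta$. Take the Moshkovitz–Raz game with $\eta=\delta$. Replace every vertex by as many copies as its degree, and every edge by all the edges between copies of its ends. The new graph is regular, of some bounded degree $d$. Choosing a random copy of each vertex shows that the largest fraction of satisfiable edges is unchanged.

Let $h$ now be a large constant, and put $b=2|E|h$. Since $\kappa_{2b}\ge\kappa$, Lemma 2 gives $y$, $f$ and $p$ with

$$u_y(p)=\delta,\qquad\mathbb E\,u_y\big(p+\tfrac12(M_b(f)-m(f))\big)<-\tau-4\delta .$$

Let $\xi$ be half the difference of two independent draws from $f$. It is symmetric and has norm at most $1/2$. By Jensen's inequality, the average $\bar\xi$ of $b$ copies satisfies $\mathbb E\,u_y(p+\bar\xi)<-\tau-4\delta$.

For each edge $\omega$ and label $s$, let $Z(\omega,s)$ be an independent average of $h$ copies of $\xi$. Whenever $s_\omega\ne s'_\omega$ for all $\omega$, the bundle

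$$p+\frac1{2|E|}\sum_\omega\big(Z(\omega,s_\omega)-Z(\omega,s_\omega')\big) \tag{7}$$

is distributed as $p+\bar\xi$. There are at most $|\Sigma|^{2|E|}$ such bundles. For large $h$, (4) lets us fix the $Z$'s so that all of them have $u_y<-\tau-3\delta$.

Make each vertex a part, with equal weights. For each label $a$, a left vertex offers $p+d^{-1}\sum_\omega Z(\omega,\pi_\omega(a))$, and a right vertex offers $p-d^{-1}\sum_\omega Z(\omega,a)$. The sums run over the edges at that vertex. All these options belong to the catalogue of bundles $p\pm d^{-1}\sum_{i=1}^dZ(\omega_i,s_i)$. That catalogue has polynomial size and depends only on $|E|$, $d$ and $\Sigma$.

A plan is a labeling, and its final bundle has the form (7), with $s_\omega=s'_\omega$ exactly on the satisfied edges. Satisfying every edge yields $p$. Satisfying at most $\delta|E|$ edges yields a bundle within $\delta$ of one with $s_\omega\neq s_\omega'$ throughout, and so gives $u_y<-\tau-2\delta$.

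By Lemma 3, when the formula is satisfiable, the procedure satisfies more than $\delta|E|$ edges with probability bounded away from zero. When it is unsatisfiable, this never happens. Repeating the procedure and fixing its random bits, for each of the polynomially many catalogues, gives $\mathrm{NP}\subseteq\mathrm{P/poly}$.

Hence $\kappa\le2\tau$. Take $\delta$ small and $b$ large in the first half of the proof. ∎

### Proof of Theorem 3

Let $X=\mathbb R\times\ell_1$, with $\|(a,w)\|=|a|+\|w\|_1$ and $e=(1,0)$. Let $\succsim$ be represented by $u(a,w)=a-\|w\|_1$. Then $u_y(x)=u(x)-u(y)$.

**Local search loses at most $1/2+\varepsilon$.** For real numbers $w$ and $d_k$,

$$|w|-\Big|w+\sum_kd_k\Big|\le\frac12\sum_k\big(|d_k|+|w|-|w+d_k|\big).$$

By symmetry, assume $w\ge0$. The right side is then $\sum_k\min\{d_k^-,w\}$, and the left side is at most $\min\{\sum_kd_k^-,w\}$, where $d^-$ is the negative part.

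Let a plan yield $(a,w)$, and let $(a_k,d_k)$ be the effect of switching part $k$ to its choice in an optimal plan. Applying the inequality in each coordinate bounds the loss by

$$\frac12\sum_k\big(|a_k|+\|d_k\|_1\big)+\frac12\sum_k\big(a_k+\|w\|_1-\|w+d_k\|_1\big).$$

The first sum is at most one. The second adds up the gains from changing single parts. So a plan in which no such change gains more than $2\varepsilon/N$ loses at most $1/2+\varepsilon$.

Local search finds such a plan in $O(N/\varepsilon)$ steps, provided that $u$ can be evaluated to within $\varepsilon/(4N)$, up to an additive constant. A small circuit can do this. Let $w^1,w^2,\dots$ be the second components of the entries, and put $g_j=\sum_i|w^i_j-w^1_j|$. Then $\sum_jg_j\le N$, and every final bundle has $\big||w_j|-|w^1_j|\big|\le g_j$. Sample coordinates with probabilities proportional to $g_j$. By Hoeffding's inequality, polynomially many of them estimate $\|w\|_1-\|w^1\|_1$ to the required accuracy for all of the at most $(N+1)^N$ final bundles. Build these coordinates into the circuit.

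**Bracketing loses 1.** Take $K$ parts of equal weight, $J=\lceil\sqrt K\rceil$, and a small $\rho>0$. Let $\mathbf 1_i$ be the $i$th unit vector, and $\mu$ the average of the first $K$ of them. For $i\le K$, let

$$z_i=\big(a_i,\ (\tfrac12-\rho)(\mathbf 1_i-\mu)\big),\qquad a_i=\rho\text{ if }i\le J,\quad a_i=0\text{ otherwise}.$$

Part $k$ offers $z_k$ and $z_1,\dots,z_J$. An average of at most $K$ entries, $s$ of them distinct, has $\|w\|_1=(1-2\rho)(1-s/K)$. Choosing $z_k$ in every part $k$ gives utility at least zero. A plan with $s=o(K)$ therefore loses at least $1-3\rho-o(1)$.

Under $b$-bracketing with $J\ge2b$, every group chooses distinct entries among the first $J$. Hence $s\le J$.

Now consider a frame that mentions $R=o(J)$ entries and parts. If $z_i$ and $z_k$ are unmentioned and $i\le J<k$, exchanging the two coordinates shows that $v(z_i)\ge v(z_k)$. An unnamed part $k$ then chooses $z_k$ with probability at most $1/(J-R)$. Hence $\mathbb Es\le J+R+K/(J-R)=o(K)$.

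Let $K\to\infty$ and then $\rho\to0$. ∎

### Proof of Corollary 1

Choose $C$ so that the condition on weights forces $N$ to be large and all weights to be at most $\delta/b_N$. No plan has $u_{y^*}(\bar x)>0$. So Lemma 1 and Proposition 2 give, for every mixed plan $\sigma$,

$$u_{y^*}\big(m(f(\sigma))\big)\le\Delta^++\Delta^-+\delta\le3\tau+\varepsilon$$

when $\delta$ is small. Put $\gamma=\operatorname{loss}(x)+3\tau+\varepsilon$, so that $u_{y^*}(\bar x+\gamma e)=3\tau+\varepsilon$.

Adding any element of the open convex cone $\{z+ce:c>\|z\|\}$ strictly raises $u_{y^*}$. The convex set of bundles $m(f(\sigma))-\bar x-\gamma e$ is therefore disjoint from that cone. Take a linear functional $\psi$ that is positive on the cone and nonpositive on the set, normalized by $\psi(e)=1$. Positivity gives $\|\psi\|\le1$. Letting $\sigma$ maximize $\psi$ in every part gives the stated inequality. ∎

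### Proof of Corollary 2

By Proposition 2, $\Delta^\pm(N,b_N)\to0$. Fix $y$ and a bounded gamble $x$ with mean $c$. Let $\xi_0,\xi_1,\dots$ be copies of $x-c$. Let $A$ be an event of probability $s<1$, and let $A_1,A_2,\dots$ be events of probability $\rho/b_N$. Take all of these independent. Put $x_s=c+1_A\xi_0$ and $\phi(s)=u_y(x_s)$. Since $u_y$ depends only on distributions, $\phi$ is well defined and Lipschitz.

For small $\rho$, the bundles

$$z_i=x_s+b_N1_{A^c}1_{A_i}\xi_i,\qquad i=1,\dots,N,$$

lie within $1/2$ of $x_s$. Their mean is within $O(\sqrt{b_N/N})$ of $x_s$. A uniform sample of $b_N$ of them has no repetitions with probability $1-o(1)$. In that case its average equals $x_s$ plus, on $A^c$, a $\mathrm{Binomial}(b_N,\rho/b_N)$ number of copies of $x-c$. That number can be coupled with a $\mathrm{Bernoulli}(\rho)$ variable with mean absolute error $O(\rho^2)$.

Letting $N\to\infty$ gives $|\phi(s+(1-s)\rho)-\phi(s)|=O(\rho^2)$. So $\phi$ is constant, and $u_y(x)=u_y(\mathbb Ex)$. By continuity this holds for all integrable $x$. Taking $y=x'$ gives $u_{x'}(x)=\mathbb Ex-\mathbb Ex'$, which proves the claim. ∎
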